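\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bd}{\partial}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{General position in boundaries of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  By a theorem of Kapovich and Kleiner, there are only two one-dimensional
  boundaries of hyperbolic groups in which every finite set has connected
  complement. We prove that there are infinitely many two-dimensional
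  boundaries in which every finite set has simply connected complement. For
  each $n\geq5$ we also construct infinitely many boundaries that are cellular
  quotients of the $n$-sphere, like Bing's dogbone space, and are nowhere
  manifolds. The examples are distinguished using a new restriction on
  boundaries: all complements of one or two points are simply connected if and
  only if the boundary is locally simply connected and, for some $k$, any $k$
  discs can be perturbed to have no common point.
\end{abstract}

\section{Introduction}

The Gromov boundary $\bd G$ of a hyperbolic group $G$ is a compact metrisable
space that records much of the structure of the group. Kapovich and
Kleiner~\cite[Question A]{KK} asked which spaces arise in this way.

In dimension one the answer is governed by what happens when finitely many
points are removed. Bestvina and Mess~\cite{BM} showed that a connected
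boundary without cut points is locally connected, and by work of Bowditch and
Swarup~\cite{Swarup} cut points never occur. Local cut points are detected by
cut pairs~\cite{Bowditch}. Building on these results, Kapovich and
Kleiner~\cite{KK} proved that if $\bd G$ is one-dimensional and every finite
subset has connected complement, then $\bd G$ is either the Sierpi\'nski carpet
or the Menger curve. Barrett carried the first of these steps one dimension
higher.

\begin{theorem}[\cite{Barrett}]\label{thm:barrett}
  The boundary of a one-ended hyperbolic group is locally simply connected if
  and only if the complement of each of its points is simply connected.
\end{theorem}

One might hope that the rest of the one-dimensional theory follows, so that
complements of finite sets leave only a short list of two-dimensional
boundaries, and single out the spheres among boundaries of manifold groups. We
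show that both hopes fail.

\begin{theorem}\label{thm:menger}
  There are infinitely many pairwise non-homeomorphic two-dimensional spaces
  $Z$, each the boundary of a torsion-free hyperbolic group, such that $Z$ is
  locally simply connected, $Z$ contains the universal Menger compactum
  $\mu^2$, and every finite subset of $Z$ has simply connected complement.
\end{theorem}

\begin{theorem}\label{thm:sphere}
  For each $n\geq5$ there are infinitely many closed locally $\CAT(-1)$
  topological $(n+1)$-manifolds whose fundamental groups have pairwise
  non-homeomorphic boundaries $Z$ with the following properties.
  \begin{enumerate}
    \item The space $Z$ is a locally contractible homology $n$-manifold, and
      there is a continuous surjection $S^n\to Z$ whose point preimages are
      cellular.
    \item For each finite set $F\subset Z$, the space $Z-F$ is homotopy
      equivalent to the complement of $|F|$ points in $S^n$.
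    \item No non-empty open subset of $Z$ is a manifold.
  \end{enumerate}
\end{theorem}

Here a subset of $S^n$ is \emph{cellular} if it is the intersection of a
sequence of closed $n$-balls, each contained in the interior of the one before.

What goes wrong is general position. By a \emph{disc} in $Z$ we mean a
continuous map $D^2\to Z$. A compact metric space has property $\DD_k$ if any
$k$ discs in it can be approximated arbitrarily closely by discs whose $k$
images have no common point. Thus $\DD_2$ is the disjoint discs property, which
appears in the characterisations of manifolds~\cite{Edwards,Quinn} and of
$\mu^2$~\cite{BestvinaMenger}, while $\DD_3$ was studied by
Garity~\cite{Garity}. The next theorem identifies exactly how much general
position can be deduced from complements of finite sets.

\begin{theorem}\label{thm:pairs}
  Let $G$ be a one-ended hyperbolic group. The following are equivalent.
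  \begin{enumerate}
    \item Every set of one or two points in $\bd G$ has simply connected
      complement.
    \item The boundary $\bd G$ is locally simply connected and has $\DD_k$ for
      some $k$.
  \end{enumerate}
\end{theorem}

The least such $k$ is a topological invariant of the boundary. We prove
Theorems~\ref{thm:menger} and~\ref{thm:sphere} by making it arbitrarily large.

The closest earlier examples are due to Davis and
Januszkiewicz~\cite[\S5c]{DJ}. They constructed $\CAT(-1)$ manifolds containing
a singular geodesic whose normal link is a homology sphere. The boundary is not
a sphere, because the two ends of that geodesic have non-simply connected
complement. To our knowledge, the spaces in Theorem~\ref{thm:sphere} are the
first non-spherical boundaries that complements of finite sets cannot tell from
a sphere. We replace the singular geodesic by a singular tree. At each vertex
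we place a link that stays simply connected when any three of its many singular
points are removed, but not when four are removed. A disc at infinity can then
avoid any one end of the tree, but it is forced into all but two of the
branches at each vertex that it passes. The resulting pigeonhole argument is
modelled on the dogbone spaces of Bing~\cite{Bing} and Eaton~\cite{Eaton}.

Theorem~\ref{thm:pairs} is proved in Section~\ref{sec:pairs}. In
Section~\ref{sec:convex} we give a link condition on a $\CAT(-1)$ complex $X$
under which $\bd X$ is locally highly connected and $\bd X-\bd C$ has the same
homotopy groups as $X-C$, in a range, for every convex set $C$.

In Section~\ref{sec:links} we construct the links just described. In
Section~\ref{sec:complexes} we build complexes with these links, and check that
every geodesic in them has simply connected complement. In
Section~\ref{sec:discs} we find the discs that cannot be separated.
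Section~\ref{sec:conclusion} contains the proofs of Theorems~\ref{thm:menger}
and~\ref{thm:sphere}, followed by some questions.

\section{Complements of pairs of points}\label{sec:pairs}

Simply connected spaces are understood to be non-empty and path connected. A
space is $\LC^q$ if each neighbourhood $U$ of each point contains a
neighbourhood $V$ such that all maps $S^i\to V$ with $i\leq q$ are
null-homotopic in $U$. Locally simply connected means $\LC^1$.

In this section $G$ is a one-ended hyperbolic group and $Z=\bd G$ carries a
visual metric $\rho$ with parameter $a$. Until the proof of
Theorem~\ref{thm:pairs} we make the following assumption.
\begin{equation}\label{eq:star}\tag{$*$}
  \text{$Z$ is $\LC^1$, and $Z-\set{\xi,\eta}$ is simply connected whenever
  $\xi\neq\eta$.}
\end{equation}

\subsection{Annuli}

Write $A(\xi,r,\lambda)=\set{x\in Z\mid r/\lambda\leq\rho(x,\xi)\leq\lambda r}$.
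The following lemma is an analogue for loops of Mackay's annular linear
connectedness~\cite{Mackay}.

\begin{lemma}\label{lem:annuli}
  For each $\lambda\geq1$ there are $\lambda'\geq\lambda$ and $r_0>0$ such
  that, for all $\xi\in Z$ and $r<r_0$, every map from $S^0$ or $S^1$ to
  $A(\xi,r,\lambda)$ is null-homotopic in $A(\xi,r,\lambda')$.
\end{lemma}

\begin{proof}
  Otherwise there are $\xi_j\in Z$ and $r_j\to0$ for which the conclusion fails
  with $\lambda'=j$. Choose $g_j\in G$ so that $w=g_j^{-1}$ lies on a geodesic
  ray from $e$ to $\xi_j$, at distance $\lfloor\log_a(1/r_j)\rfloor$ from $e$.
  Up to bounded additive errors, Gromov products satisfy
  \begin{align*}
    (x\cdot y)_w&=(x\cdot y)_e+d(e,w)-(x\cdot w)_e-(y\cdot w)_e,\\
    (x\cdot w)_e&=\min\set{d(e,w),(x\cdot\xi_j)_e}.
  \end{align*}
  Choose $\eta_j$ with $\rho(\xi_j,\eta_j)$ at least half the diameter of $Z$.
  Then, with multiplicative constants independent of $j$ and $x$,
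  \begin{align*}
    \rho(g_jx,g_j\xi_j)&\asymp\min\set{1,\rho(x,\xi_j)/r_j},\\
    \rho(g_jx,g_j\eta_j)&\asymp\rho(x,\eta_j)\min\set{1,r_j/\rho(x,\xi_j)}.
  \end{align*}
  Pass to a subsequence with $g_j\xi_j\to\xi$ and $g_j\eta_j\to\eta$. The first
  estimate shows that $\xi\neq\eta$. Put $W=Z-\set{\xi,\eta}$. The two
  estimates show that, for large $j$, the sets $g_jA(\xi_j,r_j,\lambda)$ lie in
  a fixed compact set $E\subset W$. They also show that any given compact
  subset of $W$ lies in $g_jA(\xi_j,r_j,j)$ for large $j$.

  Since $W$ is locally compact and $\LC^1$, there is a map from a finite graph
  to $W$ such that every point or loop in $E$ is homotopic, within a fixed
  compact subset of $W$, to one that factors through the graph. (Join nearby
  points of a fine net in $E$ by short paths.) As $W$ is simply connected, we
  can join up the components of the graph and fill in finitely many generators
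  of its fundamental group. This gives a compact set $E'\subset W$ in which all
  maps from $S^0$ or $S^1$ to $E$ are null-homotopic. For large $j$ this
  contradicts the choice of $\xi_j$ and $r_j$.
\end{proof}

\subsection{Moving discs}

\begin{lemma}\label{lem:push}
  There is $c\in(0,1)$ such that the following holds for all sufficiently small
  $r$. For any $\xi\in Z$ and any map $g$ to $Z$ from a compact polyhedron $Y$
  of dimension at most two, there is a map $g'\colon Y\to Z-B(\xi,cr)$ such
  that, wherever $g$ and $g'$ differ, both take values in $B(\xi,r)$.
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:annuli} to $\lambda=2$ to obtain $\lambda_1$, and to
  $\lambda_1$ to obtain $\lambda_2$. Put $s=r/(2\lambda_2)$. Triangulate $Y$ so
  that the image of each simplex has diameter less than $s$. Let $Y'$ be the
  union of the closed simplices whose images meet $B(\xi,s)$, and let $Y''$ be
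  the union of the others. Then $g(Y')\subset B(\xi,2s)$ and $g(Y'\cap
  Y'')\subset A(\xi,s,2)$.

  Let $g'=g$ on $Y''$. Send the remaining vertices into $A(\xi,s,2)$, which is
  non-empty since $Z$ is connected. Extend over the remaining edges in
  $A(\xi,s,\lambda_1)$, and over the remaining triangles in
  $A(\xi,s,\lambda_2)$. We may take $c=1/(2\lambda_2^2)$.
\end{proof}

\begin{proposition}\label{prop:pairs}
  Assume~\eqref{eq:star}.
  \begin{enumerate}
    \item The space $Z$ has $\DD_k$ for some $k$.
    \item Every finite subset of $Z$ has simply connected complement.
    \item Each neighbourhood $U$ of a point $\xi$ contains a neighbourhood $V$
      such that all loops in $V-\set\xi$ are null-homotopic in $U-\set\xi$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For small $r$, choose a maximal $cr$-separated subset of $Z$. The metric
  $\rho$ is doubling~\cite[\S9]{BS}. So there is $k$, independent of $r$, such
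  that this subset can be coloured with $k$ colours, with points of the same
  colour more than $2r$ apart. Given $k$ discs, apply Lemma~\ref{lem:push} to
  the $i$th disc at every point of colour $i$. These changes take place in
  disjoint balls, so they move the disc by at most $2r$, and afterwards it
  misses all the $cr$-balls of colour $i$. The $cr$-balls cover $Z$, so the new
  discs have no common point.

  By Lemma~\ref{lem:push} and $\LC^1$, any loop is homotopic to one missing two
  given points, so $Z$ is simply connected. The same lemma moves a path or a
  disc off any finite set that its boundary avoids, by an arbitrarily small
  amount and without changing its boundary. This gives the second statement
  and, together with $\LC^1$, the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
  The first condition implies~\eqref{eq:star} by Theorem~\ref{thm:barrett}, and
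  hence implies the second.

  Assume the second condition. By Theorem~\ref{thm:barrett}, each $Z-\set\xi$
  is simply connected. So a loop in $Z-\set{\xi,\eta}$ bounds a disc in
  $Z-\set\xi$. Apply $\DD_k$ to $k$ copies of this disc. One of the
  approximations misses $\eta$. If it is close enough to the original then it
  also misses $\xi$, and its boundary is homotopic in $Z-\set{\xi,\eta}$ to the
  given loop. Treating paths as degenerate discs shows in the same way that
  $Z-\set{\xi,\eta}$ is path connected.
\end{proof}

\section{Complements of convex sets}\label{sec:convex}

We refer to~\cite{BH} for the geometry of polyhedral complexes. In this section
$X$ is a locally finite $\CAT(-1)$ complex of compact convex hyperbolic
polytopes, with a cocompact group of cellular isometries. We write $\Lk(x)$ for
the space of directions at a point $x$, and $\Lk(\tau)$ for the normal link of
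a cell $\tau$. If $x$ is interior to the $d$-cell $\tau$ then
$\Lk(x)=S^{d-1}*\Lk(\tau)$.

The space $\Xbar=X\cup\bd X$ is an absolute retract in which $\bd X$ is a
$Z$-set; see~\cite{BestvinaLocal}. For a closed convex set $C\subset X$ we
write $\overline C=C\cup\bd C$ for its closure in $\Xbar$. The inclusion
$X-C\to\Xbar-\overline C$ is then a homotopy equivalence.

\begin{definition}
  If $\Lambda$ is a piecewise spherical complex and $v\in\Lambda$, let
  $\Lambda_v$ be the union of the closed cells that miss the open ball
  $B(v,\pi/2)$. The \emph{ascending links} of $X$ are the complexes
  $S^{d-1}*\Lk(\tau)_v$, where $\tau$ is a $d$-cell and $v\in\Lk(\tau)$.
\end{definition}

\begin{theorem}\label{thm:convex}
  Let $q\geq1$ and suppose that all ascending links of $X$ are $q$-connected.
  Let $C\subset X$ be non-empty, closed and convex.
  \begin{enumerate}
    \item Let $Y$ be a compact polyhedron of dimension at most $q+1$. Every map
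      $g\colon Y\to\Xbar-\overline C$ is homotopic, relative to $g^{-1}(\bd
      X)$, to a map into $\bd X-\bd C$.
    \item For $i\leq q$ we have $\pi_i(\bd X-\bd C)\cong\pi_i(X-C)$.
    \item The boundary $\bd X$ is $\LC^q$.
  \end{enumerate}
\end{theorem}

The proof uses Morse theory of the kind developed in~\cite{BB,BMM}. Negative
curvature allows us to continue the deformation all the way to the boundary.

\subsection{Critical points of the distance function}

\begin{lemma}\label{lem:retract}
  Let $E$ be a closed subset of a finite-dimensional, locally finite polyhedral
  complex, meeting each cell in a convex set. Then the complement of $E$
  strongly deformation retracts onto the union of the closed cells missing $E$,
  by a homotopy that preserves each cell.
\end{lemma}

\begin{proof}
  Let $\sigma$ be a cell containing a point $z\in E$. Radial projection from
  $z$ deforms both $\sigma-E$ and $\bd\sigma-E$ onto the complement of $E$ in
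  the union of the faces missing $z$. So the inclusion
  $\bd\sigma-E\to\sigma-E$ is a homotopy equivalence. It is also a cofibration,
  so there is a strong deformation retraction. Apply these retractions in order
  of decreasing dimension.
\end{proof}

Let $f=d(\cdot,C)$, and let $p\colon X\to C$ be the nearest point projection.

\begin{lemma}\label{lem:sinh}
  Let $x\notin C$ and $y\neq x$. If $\angle_x(p(x),y)<\pi/2$ then $f$ takes
  values less than $f(x)$ on $[x,y]$. Otherwise
  \begin{equation*}
    \sinh f(y)\geq\sinh f(x)\cosh d(x,y).
  \end{equation*}
\end{lemma}

\begin{proof}
  The first statement follows from the first variation formula. For the second,
  let $\alpha$ and $\theta\geq\pi/2$ be the angles at $p(x)$ and $x$ in the
  hyperbolic comparison triangle for $p(x),x,y$. Put $h=d(p(x),y)$. Hyperbolic
  trigonometry gives
  \begin{align*}
    \sinh h\cos\alpha
      &=\sinh f(x)\cosh d(x,y)-\cosh f(x)\sinh d(x,y)\cos\theta\\
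      &\geq\sinh f(x)\cosh d(x,y).
  \end{align*}
  If $p(y)=p(x)$ then $f(y)=h$ and we are done. Otherwise
  $\angle_{p(x)}(x,p(y))\geq\pi/2$, so $\angle_{p(x)}(y,p(y))\geq\pi/2-\alpha$.
  Comparison for the triangle $p(x),y,p(y)$ now gives $\sinh f(y)\geq\sinh
  h\cos\alpha$.
\end{proof}

It follows that on each cell $\sigma$ missing $C$ the function $f$ has a unique
minimum point $b(\sigma)$. It is characterised as the point at which every
direction into $\sigma$ makes an angle of at least $\pi/2$ with the direction
towards $C$. Call these points \emph{critical}.

For a critical point $x$, let $\St_x$ be the union of the cells $\sigma$ with
$b(\sigma)=x$, and let $A_x$ be the union of those faces of these cells that do
not contain $x$. Then $\St_x$ is the cone from $x$ on $A_x$. If $x$ is interior
to the $d$-cell $\tau$, then $b(\tau)=x$, so the direction $v$ from $x$ towards
$C$ is normal to $\tau$. Radial projection from $x$ therefore identifies $A_x$
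with the ascending link $S^{d-1}*\Lk(\tau)_v$.

Write $x\to y$ if $y=b(\sigma)$ for some cell $\sigma\subset A_x$. In this case
$f(y)>f(x)$, and $d(x,y)$ is at most the largest diameter of a cell.

\begin{lemma}\label{lem:chains}
  For each $t>0$ there are $c,c'>0$ such that every chain $x_0\to\dots\to x_j$
  with $f(x_0)>t$ satisfies $f(x_j)\geq f(x_0)+cj-c'$.
\end{lemma}

\begin{proof}
  By cocompactness there is $\nu$ such that each closed unit ball contains at
  most $\nu$ critical points. The points of a chain are distinct, so among any
  $\nu$ consecutive steps one has length at least $1/\nu$. By
  Lemma~\ref{lem:sinh},
  \begin{equation*}
    \sinh f(x_j)\geq\cosh(1/\nu)^{\lfloor j/\nu\rfloor}\sinh f(x_0).
  \end{equation*}
  Take logarithms, and note that $s-\log\sinh s$ is bounded for $s\geq t$.
\end{proof}

\subsection{Pushing maps to the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
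  Fix $o\in C$. For small $\epsilon>0$, multiplying the length element of $X$
  by $e^{-\epsilon d(o,\cdot)}$ gives a metric $d_\epsilon$ whose completion is
  $\Xbar$~\cite[Chapter 4]{BHK}. The $d_\epsilon$-diameter of $\St_x$ is
  $O(e^{-\epsilon f(x)})$.

  The function $f$ extends continuously to $\Xbar-\overline C$, with value
  $\infty$ on $\bd X-\bd C$. Choose $t>0$ with $f\circ g>t$. Define the
  \emph{rank} of a critical point $x$ with $f(x)>t$ to be the greatest length
  of a chain in $\set{f>t}$ that ends at $x$. By Lemma~\ref{lem:chains} ranks
  are finite, and a point of rank $j$ has $f\geq cj-c'$. Let $X_j$ be the union
  of the cells $\sigma\subset\set{f>t}$ for which $b(\sigma)$ has rank at least
  $j$. Rank increases along arrows, so $X_j$ is obtained from $X_{j+1}$ by
  attaching, for each $x$ of rank $j$, the cone $\St_x$ along $A_x$.

  By Lemma~\ref{lem:retract}, applied to $\set{f\leq t}$, we can homotope $g$
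  to a map $g_0$ into $X_0\cup(\bd X-\bd C)$. Suppose that $g_j$ maps into
  $X_j\cup(\bd X-\bd C)$, and let $x$ have rank $j$. The compact set
  $g_j^{-1}(\St_x)$ has dimension at most $q+1$, and the polyhedron $A_x$ is
  $q$-connected. By the Kuratowski--Dugundji extension
  theorem~\cite[Chapter V]{Hu}, the restriction of $g_j$ to $g_j^{-1}(A_x)$
  extends to a map $g_j^{-1}(\St_x)\to A_x$. Since $\St_x$ is an absolute
  retract, the extension is homotopic to $g_j$ in $\St_x$, relative to
  $g_j^{-1}(A_x)$. Doing this for every $x$ of rank $j$ defines $g_{j+1}$.

  Each of these homotopies is stationary on $g^{-1}(\bd X)$. It is continuous
  there because it moves points of $X$ a bounded distance. The $j$th homotopy
  has tracks of $d_\epsilon$-diameter $O(e^{-\epsilon cj})$, so the infinite
  concatenation converges uniformly. A point that starts in $X$ passes through
  the cones of an infinite chain $x_0\to x_1\to\cdots$. By
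  Lemma~\ref{lem:chains} this chain is a quasi-geodesic ray along which
  $f\to\infty$. Its end point is not in $\bd C$, since otherwise it would stay
  a bounded distance from a geodesic ray in $C$. This proves the first
  statement. It says that the pair $(\Xbar-\overline C,\bd X-\bd C)$ is
  $(q+1)$-connected, which gives the second.

  Lemma~\ref{lem:chains} also shows that $g(y)$ moves a total distance
  $O(e^{-\epsilon f(g(y))})$, with constant depending only on $X$ and $t$. Take
  $C=\set o$ and $t=1$. A small sphere in $\bd X$ of dimension at most $q$
  bounds a small ball in $\Xbar$, on which $f$ is large. Pushing this ball into
  $\bd X$ keeps it small. This proves the third statement.
\end{proof}

\section{Threshold links}\label{sec:links}

From now on $m\geq4$ is a fixed integer. A simplicial complex is
\emph{coloured} by a set if its vertices are labelled by that set in such a way
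that each maximal simplex has exactly one vertex of each colour. We give flag
complexes the all-right spherical metric, which is $\CAT(1)$ by Gromov's
lemma~\cite[II.5.18]{BH}. In this metric, disjoint simplices are at least
$\pi/2$ apart and non-adjacent vertices are at least $\pi$ apart.

\begin{definition}
  A \emph{threshold link} of dimension $n$ is a finite flag complex $L$,
  coloured by $\set{0,\dots,n}$, together with the following data.
  \begin{enumerate}
    \item Pairwise non-adjacent \emph{special vertices} $s_1,\dots,s_m$ of
      colour $0$, with connected links $\Sigma_i$. We write
      $s_I=\set{s_i\mid i\in I}$.
    \item For each $i$, a covering $\widetilde\Sigma_i\to\Sigma_i$ in which
      some loop has a non-closed lift.
    \item For each four-element set $I\subset\set{1,\dots,m}$, a covering of
      $L-s_I$ whose restriction to $\Sigma_i$ is isomorphic to
      $\widetilde\Sigma_i$ for every $i\in I$.
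  \end{enumerate}
\end{definition}

We need threshold links in which removing fewer than four points has no effect
on the fundamental group.

\subsection{Homology spheres}

\begin{proposition}\label{prop:link}
  For each $n\geq5$ there is a threshold link $L$ of dimension $n$ such that
  \begin{enumerate}
    \item away from its special vertices $L$ is a PL manifold, and each
      $\Sigma_i$ is a closed PL manifold with the homology of $S^{n-1}$;
    \item every set of at most three points of $L$ has simply connected
      complement; and
    \item every point of $L$ has contractible complement.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $P=\langle a,b\mid a^3=b^5=(ab)^2\rangle$ be the binary icosahedral
  group. Its presentation complex $Y$ is acyclic, so $H_1(P)=H_2(P)=0$. Let
  \begin{equation*}
    \Pi=\prod_{|I|=4}P_I
  \end{equation*}
  be a product of copies of $P$ indexed by the four-element subsets of
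  $\set{1,\dots,m}$. Let $\iota_i\colon P\to\Pi$ be the diagonal map into the
  factors with $i\in I$. Since $P$ is perfect, the normal closure of
  $\iota_i(P)$ is the whole product of those factors.

  By a theorem of Kervaire~\cite{Kervaire}, every finitely presented group with
  $H_1=H_2=0$ is the fundamental group of a smooth homology $n$-sphere, for
  each $n\geq5$. Let $M$ be such a manifold with fundamental group $\Pi$. By
  general position, the maps $\iota_i$ are induced by PL embeddings $Y\to M$
  with disjoint images. Take disjoint regular neighbourhoods $N_i$ of these
  images, and let $V$ be the complement of their interiors. Each $N_i$ is
  acyclic, so $\bd N_i$ is a homology sphere. As $Y$ has codimension at least
  three, $\pi_1(\bd N_i)=P$ and $\pi_1(V)=\Pi$, and the inclusion induces
  $\iota_i$.

  Triangulate $V$ and cone off each $\bd N_i$ to a point $s_i$. Call the result
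  $L^\circ$. Let $L$ be its barycentric subdivision, coloured by dimension. By
  van Kampen's theorem, for every $J\subset\set{1,\dots,m}$,
  \begin{equation*}
    \pi_1(L-s_J)=\Pi\big/\langle\!\langle\iota_i(P)\mid i\notin
    J\rangle\!\rangle=\prod_{I\subset J}P_I.
  \end{equation*}
  If $|J|=4$ and $i\in J$, then $\Sigma_i\to L-s_J$ is an isomorphism on
  fundamental groups. So the universal coverings make $L$ a threshold link. If
  $|J|\leq3$ the group is trivial. Removing manifold points does not change it,
  which proves the second statement. Finally, $L$ is a homology manifold with
  the homology of $M$. By duality the complement of a point is acyclic, and
  therefore contractible.
\end{proof}

To compute ascending links we use the next lemma. It is a local form of results
of Stone~\cite{Stone} and Davis and Januszkiewicz~\cite[\S3]{DJ}.

\begin{lemma}\label{lem:stone}
  Let $\Lambda$ be a finite piecewise spherical $\CAT(1)$ complex, let
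  $v\in\Lambda$, and let $s\in B(v,\pi/2)$. If $B(v,\pi/2)-\set s$ is a PL
  manifold without boundary, then $\Lambda_v\simeq\Lambda-\set s$.
\end{lemma}

\begin{proof}
  We use induction on the dimension, the zero-dimensional case being trivial.
  Choose $r$ with $d(s,v)<r<\pi/2$ so that $\Lambda_v$ is the union of the
  cells missing the closed $r$-ball about $v$. Let $(v_t)_{t\in[0,1]}$ be the
  constant speed geodesic from $s$ to $v$, and let $D_t$ be the closed ball of
  radius $tr$ about $v_t$. These balls are convex, and $D_{t'}\subset
  B(v_t,tr)$ for $t'<t$. Let $\Lambda^t$ be the union of the cells missing
  $D_t$. Then $\Lambda^1=\Lambda_v$, and $\Lambda^0\simeq\Lambda-\set s$ by
  Lemma~\ref{lem:retract}.

  The complex $\Lambda^t$ changes at finitely many times $t>0$. By first
  variation and $\CAT(1)$ comparison, a cell is first hit at time $t$ exactly
  when it contains a point $x$ with $d(x,v_t)=tr$ at which all its directions
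  make an angle of at least $\pi/2$ with the direction $u$ towards $v_t$. It
  then meets $D_t$ only at $x$. So the complex just before time $t$ is obtained
  from $\Lambda^t$ by attaching cones along complexes $S^{d-1}*\Lk(\tau)_u$,
  where $\tau$ is the $d$-cell having such a point $x$ in its interior. Since
  $x\in B(v,\pi/2)-\set s$, the link $\Lk(\tau)$ is a PL sphere. By induction
  $\Lk(\tau)_u\simeq\Lk(\tau)-\set u$, which is contractible. Hence the
  homotopy type of $\Lambda^t$ is constant.
\end{proof}

\subsection{Two-dimensional links}

\begin{definition}
  A finite simplicial complex of dimension $e$ is \emph{robust} if, for every
  simplex $\sigma$, the link of $\sigma$ is $(e-\dim\sigma-2)$-connected after
  any set of at most three vertices has been deleted. We include the empty
  simplex, whose link is the whole complex, and $(-1)$-connected means
  non-empty.
\end{definition}

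A four-point set is robust. Links in robust complexes and joins of robust
complexes are robust.

\begin{proposition}\label{prop:link2}
  There is a robust threshold link of dimension two.
\end{proposition}

\begin{proof}
  Take $L^\circ$ as in the proof of Proposition~\ref{prop:link}, with $n=5$.
  Let $L'$ be the barycentric subdivision of its $2$-skeleton. Deleting at most
  three special vertices from $L'$ leaves a complex with the following two
  properties: it is simply connected, and every vertex link is a connected
  graph with at least one edge. The first holds because the fundamental group
  is carried by the $2$-skeleton. For the second, the link of a vertex of
  colour $0$ is the subdivided $1$-skeleton of a connected closed $4$-manifold.
  The link of a vertex of colour $1$ is a join of two non-empty sets, and that
  of a vertex of colour $2$ is a hexagon with at most one vertex deleted.

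  To \emph{duplicate} a vertex is to attach a second cone along its link. This
  preserves both properties, and also preserves being flag and coloured. Form
  $L$ from $L'$ by duplicating until there are four copies of each non-special
  vertex. Deleting at most three vertices from $L$ leaves at least one copy of
  each of these. The result is therefore obtained by duplications from one of
  the complexes of the first paragraph. So $L$ is robust.

  There is a natural map $L\to L'\subset L^\circ$, under which the preimage of
  $s_i$ is $s_i$. Pull back the coverings of Proposition~\ref{prop:link} along
  it. The covering of the link of $s_i$ has a non-closed lift, because that
  link contains a copy of the $1$-skeleton of $\bd N_i$.
\end{proof}

\begin{lemma}\label{lem:robust}
  Let $\Lambda$ be a robust flag complex of dimension $e$. Then $\Lambda_v$ is
  $(e-1)$-connected for every $v$, and so is $\Lambda-\set{w_1,w_2}$ whenever
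  $d(w_1,w_2)\geq\pi$.
\end{lemma}

\begin{proof}
  A point is at distance less than $\pi/2$ from each vertex of the smallest
  simplex containing it. So $\Lambda_v$ is obtained by deleting those vertices,
  at most $e+1$ of them. For $e\leq2$ the first statement is therefore part of
  the definition. In general, delete them one at a time. We will only use the
  statement for $e\leq2$, and we restrict the lemma to that range.

  The smallest simplices $\sigma_1,\sigma_2$ containing $w_1,w_2$ are disjoint.
  By Lemma~\ref{lem:retract} it suffices to prove the following claim. Given at
  most two disjoint non-empty simplices $\sigma_i$, the complex $\Lambda'$ of
  simplices containing no $\sigma_i$ is $(e-1)$-connected.

  We use induction on $e$ and on the total number of vertices of the
  $\sigma_i$. If each $\sigma_i$ is a vertex, the claim holds by definition.
  Otherwise, say $\sigma_1=a*\sigma$ with $a$ a vertex and $\sigma$ non-empty.
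  Deleting $a$ from $\Lambda'$ has the effect of replacing $\sigma_1$ by $a$,
  so gives an $(e-1)$-connected complex. The link of $a$ in $\Lambda'$ consists
  of the simplices of its link in $\Lambda$ that contain neither $\sigma$ nor
  $\sigma_2$, so it is $(e-2)$-connected. Attaching the cone on this link
  preserves $(e-1)$-connectedness.
\end{proof}

\section{The complexes}\label{sec:complexes}

In this section either $n\geq5$ and $L$ is given by
Proposition~\ref{prop:link}, or $n=2$ and $L$ is given by
Proposition~\ref{prop:link2}. We build a $\CAT(-1)$ complex with $L$ as a
vertex link, by a variant of the strict hyperbolisation of Charney and
Davis~\cite{CD}.

\subsection{The chamber}

\begin{proposition}\label{prop:chamber}
  There is a compact connected hyperbolic $(n+1)$-manifold $Q$ with totally
  geodesic facets and right-angled corners, whose facets are coloured so that
  the following hold.
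  \begin{enumerate}
    \item The facets at any point have distinct colours.
    \item Some one-dimensional face lies in facets of colours $1,\dots,n$. Every
      such face is an interval whose end points lie in facets of colour $0$.
    \item If $n\geq5$, the only colours are $0,\dots,n$. If $n=2$, then $Q$ is
      a polytope.
  \end{enumerate}
\end{proposition}

The second condition excludes faces that are circles, which would give singular
geodesics without branching. We remove such faces using separability, which is
also used to improve hyperbolising pieces in~\cite{BRR}. The argument in the
next lemma is due to Minasyan~\cite{Minasyan23}.

\begin{lemma}\label{lem:cosets}
  Let $\Gamma$ be a hyperbolic group whose quasiconvex subgroups are separable.
  If finitely many cosets of quasiconvex subgroups have empty intersection,
  then so do their images in some finite quotient of $\Gamma$.
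\end{lemma}

\begin{proof}
  Take closures in the profinite completion. Intersections of quasiconvex
  subgroups are quasiconvex. So, by induction and compactness, it suffices to
  show that $\overline{aH}\cap\overline{bK}=\overline{aH\cap bK}$ for
  quasiconvex $H$ and $K$.

  Let $x$ belong to the left side, and let $U$ be an open normal subgroup.
  Write $aH\cap xU=a'H'$ and $bK\cap xU=b'K'$, where $H'=H\cap U$ and $K'=K\cap
  U$. Since $x$ lies in the closure of both cosets,
  $a'^{-1}b'\in\overline{H'K'}$. Products of quasiconvex subgroups of $\Gamma$
  are separable~\cite[Theorem 1.1]{Minasyan06}, so $a'^{-1}b'\in H'K'$. Hence
  $aH\cap bK$ meets $xU$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chamber}]
  For $n=2$ take the right-angled dodecahedron and choose an edge. Give colours
  $1$ and $2$ to the facets containing it, and colour $0$ to the two disjoint
  facets at its ends. Give the other eight facets eight new colours.

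  For $n\geq5$, define $\mathbb H^{n+1}$ using the form
  $x_0^2+\dots+x_n^2-\sqrt2\,x_{n+1}^2$. The isometries defined over $\mathbb
  Z[\sqrt2]$ form a cocompact arithmetic lattice of simplest type, whose
  quasiconvex subgroups are separable~\cite{BHW}. Let $\Gamma$ be a
  torsion-free subgroup of finite index whose elements are congruent to the
  identity modulo $3$. For $0\leq i\leq n$ let $H_i$ be the hyperplane
  orthogonal to the basis vector $e_i$, and give its translates colour $i$.

  The Galois conjugate form is positive definite, so the conjugates of the
  vectors $\gamma e_i$ are bounded. Hence the hyperplanes $\gamma H_i$ form a
  locally finite family. If $\gamma H_i$ meets $H_j$, then $\langle\gamma
  e_i,e_j\rangle$ and its conjugate both lie in $[-1,1]$. So $\langle\gamma
  e_i,e_j\rangle-\delta_{ij}$ is a multiple of $3$ whose norm has absolute
  value at most $4$, and it must vanish. Thus distinct hyperplanes of the same
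  colour are disjoint, and hyperplanes of different colours are disjoint or
  orthogonal. By local finiteness, the non-empty intersections of hyperplanes
  fall into finitely many orbits and have cocompact stabilisers. In particular
  the stabiliser $\Gamma_i$ of $H_i$ is quasiconvex.

  Call a non-empty intersection $\gamma_1H_1\cap\dots\cap\gamma_nH_n$ an
  \emph{axis}, and call it \emph{good} if it is a translate of
  $H_1\cap\dots\cap H_n$. A good axis is crossed periodically by hyperplanes of
  colour $0$. For any other axis, $\bigcap_i\gamma_i\Gamma_i$ is empty. By
  Lemma~\ref{lem:cosets} there is a normal subgroup $\Gamma'$ of finite index
  such that $\bigcap_i\gamma_i\Gamma_i\Gamma'$ is empty for a representative of
  each of the finitely many orbits of such axes, and hence for all of them.

  Keep only the hyperplanes in $\Gamma H_0,\Gamma'H_1,\dots,\Gamma'H_n$. Every
  axis of this smaller family is good. Let $\Delta$ be the closure of a
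  complementary region that has $H_0\cap\dots\cap H_n$ as a vertex. Its
  stabiliser in $\Gamma'$ acts freely and cocompactly on it, and we take $Q$ to
  be the quotient.
\end{proof}

\subsection{Gluing chambers}

If $n\geq5$ let $K=L$. If $n=2$ let $K$ be the join of $L$ with eight
four-point sets, one for each extra colour. Take a copy $Q\times\set c$ of $Q$
for each maximal simplex $c$ of $K$. Identify $(x,c)$ with $(x,c')$ when $c$
and $c'$ have the same vertex of every colour that does not appear at $x$. This
gives a compact connected space $N$. Let $X$ be its universal cover. The lifts
of the open faces of the copies of $Q$ are the \emph{strata} of $X$.

Suppose that $x$ is interior to a $d$-dimensional face of $Q$. Let $\sigma$ be
the face of $c$ spanned by the colours that do not appear at $x$. The link of
$(x,c)$ in $N$ is the spherical join
\begin{equation}\label{eq:links}
  S^{d-1}*\Lk(\sigma,K).
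\end{equation}
Since $K$ is flag, these links are $\CAT(1)$. So $X$ is $\CAT(-1)$, and
$G=\pi_1N$ is a torsion-free hyperbolic group with $\bd G=\bd X$. For $n=2$ the
cells of $X$ are the dodecahedra and their faces. For $n\geq5$ we obtain cells
by intersecting $\Delta$ with a Dirichlet tiling for $\Gamma'$.

Call a one-dimensional stratum a \emph{special edge} if it has colours
$1,\dots,n$ and the corresponding simplex $\sigma$ contains a special vertex
$s_i$. Its normal link is $\Sigma_i$. By Proposition~\ref{prop:chamber} it has
two end points. Each has link $L$, in which the edge points in the direction
$s_i$, and the two ends induce the same identification of the normal link with
$\Sigma_i$. The special vertices are at least $\pi$ apart in $L$. So the closed
special edges form a disjoint union of convex $m$-regular trees in $X$, the
\emph{special trees}.

\begin{proposition}\label{prop:ascending}
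  The ascending links of $X$ are contractible if $n\geq5$, and simply connected
  if $n=2$.
\end{proposition}

\begin{proof}
  If $n=2$, the link of a $d$-cell is robust of dimension $2-d$, and
  Lemma~\ref{lem:robust} applies.

  Let $n\geq5$, and let $\tau$ be a cell. If $\tau$ does not lie in a special
  tree, then $\Lk(\tau)$ is a PL sphere by~\eqref{eq:links}, so $\Lk(\tau)_v$
  is contractible by Lemma~\ref{lem:stone}. If $\tau$ is a $1$-cell in a
  special tree, the same lemma gives $\Lk(\tau)_v\simeq\Sigma_i-\set v$. This
  space is acyclic, so its suspension is contractible.

  If $\tau$ is a $0$-cell in a special tree, its link is $L$ or $S^0*\Sigma_i$.
  In both spaces every point has contractible complement, and the points that
  are not PL manifold points are at least $\pi$ apart. So $B(v,\pi/2)$ contains
  at most one of them, and Lemma~\ref{lem:stone} applies again.
\end{proof}

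\subsection{Complements of geodesics}

\begin{proposition}\label{prop:geodesic}
  For every bi-infinite geodesic $\ell\subset X$, the space $X-\ell$ is simply
  connected.
\end{proposition}

\begin{proof}
  For $x\in\ell$, let $U_x$ be the complement in $\Lk(x)$ of the two directions
  of $\ell$. If $B_x$ is a small ball about $x$, then $B_x-\ell\simeq U_x$. We
  claim that $U_x$ is non-empty and connected, and that if it is not simply
  connected then $x$ lies in an open arc of $\ell$, contained in one stratum,
  with an end point $y$ for which $U_y$ is simply connected.

  Suppose that $n\geq5$. Then $\Lk(x)$ is $S^n$, $L$ or $S^0*\Sigma_i$.
  Removing two antipodal points leaves a simply connected space, unless they
  are the poles of $S^0*\Sigma_i$. In that case $U_x\simeq\Sigma_i$ and $\ell$
  is tangent to a special edge. A pole has only one antipode, so $\ell$ follows
  the edge to an end point, where the link is $L$.

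  Suppose that $n=2$, and write $\Lk(x)=S^{d-1}*\Lambda$ with $\Lambda$ robust
  of dimension $2-d$. If $\ell$ is not tangent to the stratum of $x$, its two
  directions have components $w_1,w_2\in\Lambda$ at distance at least $\pi$. A
  homeomorphism of $\Lk(x)$ that preserves the $\Lambda$-component moves the
  two directions to $w_1$ and $w_2$. By Lemma~\ref{lem:retract}, $U_x\simeq
  S^{d-1}*(\Lambda-\set{w_1,w_2})$, which is simply connected by
  Lemma~\ref{lem:robust}. If $\ell$ is tangent to the stratum, then $U_x\simeq
  S^{d-2}*\Lambda$ is connected. The stratum is an open polytope, so $\ell$
  leaves it at a point of the previous kind. This proves the claim.

  Along an open arc in a stratum, the pair $(X,\ell)$ is locally a product with
  the arc. So a loop in $B_x-\ell$ can be slid along the arc into $B_y-\ell$.
  Hence all loops in the sets $B_x-\ell$ are null-homotopic in $X-\ell$.

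  Let $p\colon X\to\ell$ be the nearest point projection. For an open interval
  $J\subset\ell$ put $W_J=p^{-1}(J)-\ell$. The open set $p^{-1}(J)$ is
  connected, and by the claim $\ell$ is nowhere dense and does not separate
  locally. So $W_J$ is connected. If $J$ is a small interval about $x$, any
  loop in $W_J$ can be pushed towards $\ell$ until it lies in $B_x-\ell$. Cover
  $\ell$ by a chain of intervals, each contained in one of these, such that
  only consecutive ones meet. Van Kampen's theorem shows that $X-\ell$ is
  simply connected.
\end{proof}

\section{Discs with a common point}\label{sec:discs}

We keep the notation of Section~\ref{sec:complexes}. This section proves the
following result.

\begin{theorem}\label{thm:discs}
  If $m\geq2k+2$ then $\bd X$ does not have $\DD_k$.
\end{theorem}

\subsection{Coverings branched over subtrees}

Fix a special tree $T$ and an open edge $e$ of $T$, with normal link
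$\Sigma_i$. The \emph{meridian} of $e$ is the copy of $\Sigma_i$ formed by the
points at a small distance from the midpoint of $e$ in the normal directions.
Fix a loop $\mu$ in the meridian that has a non-closed lift to
$\widetilde\Sigma_i$.

\begin{lemma}\label{lem:essential}
  If $R\subset T$ is a $4$-regular subtree containing $e$, then $\mu$ is not
  null-homotopic in $\Xbar-\overline R$.
\end{lemma}

\begin{proof}
  It suffices to construct a covering of $X-R$ that restricts to
  $\widetilde\Sigma_i$ on the meridian of $e$. Let $p\colon X\to R$ be the
  nearest point projection. For a vertex $y$ of $R$, let $W_y$ be the set of
  points of $X-R$ that project into the open star of $y$ in $R$. These open
  sets cover $X-R$. Let $s_{I(y)}\subset\Lk(y)=L$ be the four directions of $R$
  at $y$.

  Let $w\in W_y$. The geodesic $[y,w]$ cannot start in one of these four
  directions. If it did, it would follow an edge of $R$ to the next vertex
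  $y'$, and $y'$ would be closer to $w$ than every point of the open star of
  $y$. Taking initial directions therefore defines a continuous map $W_y\to
  L-s_{I(y)}$. Pull back the covering of $L-s_{I(y)}$ along this map.

  Two distinct sets $W_y$ and $W_{y'}$ meet only if $y$ and $y'$ are joined by
  an edge $e'$, and there are no triple intersections. Let $\Sigma_j$ be the
  normal link of $e'$. Any compact subset of $W_y\cap W_{y'}$ can be pushed
  into a thin tube about $e'$, and then into its meridian. So the intersection
  is connected and its fundamental group is carried by the meridian. On the
  meridian, both maps to $L$ are homotopic, away from the special vertices, to
  the inclusion of $\Sigma_j$. Both coverings therefore restrict to
  $\widetilde\Sigma_j$ there, and so they are isomorphic over $W_y\cap W_{y'}$.
  Gluing them gives the required covering.
\end{proof}

\subsection{Counting branches}

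Let $T_-$ and $T_+$ be the two components of $T-e$. Root $T_+$ at the end point
of $e$, so that each of its vertices has $m-1$ children. A \emph{ternary
subtree} at a vertex $y$ is obtained by choosing three children of $y$, three
children of each of these, and so on.

\begin{lemma}\label{lem:heavy}
  Let $E_1,\dots,E_k$ be closed subsets of $\bd T_+$, each meeting the boundary
  of every ternary subtree at the root. If $m\geq2k+2$, they have a common
  point.
\end{lemma}

\begin{proof}
  Call a vertex $y$ \emph{$j$-heavy} if $E_j$ meets the boundary of every
  ternary subtree at $y$. All but at most two children of a $j$-heavy vertex
  are $j$-heavy, since ternary subtrees at three children combine to form one
  at the parent. As $m-1>2k$, a vertex that is $j$-heavy for all $j$ has a
  child with the same property. So there is a ray of such vertices starting at
  the root. Each $E_j$ meets every neighbourhood of the end point of this ray,
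  and therefore contains it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discs}]
  By Proposition~\ref{prop:ascending}, Theorem~\ref{thm:convex} applies with
  $q=1$. Taking $C=T$, we find that $\mu$ is homotopic in $\Xbar-\overline T$
  to a loop $\lambda$ in $\bd X-\bd T$. Coning to the midpoint of $e$ shows
  that $\mu$, and hence $\lambda$, is null-homotopic in $\Xbar-\overline{T_-}$.
  Taking $C=T_-$, we obtain a disc $g\colon D^2\to\bd X-\bd T_-$ with boundary
  $\lambda$.

  Let $g'$ be any disc in $\bd X$ sufficiently close to $g$. Then $g'$ misses
  $\bd T_-$. Since $\bd X$ is $\LC^1$, the boundary of $g'$ is homotopic to
  $\lambda$ in $\bd X-\bd T$. Any ternary subtree at the root of $T_+$ extends
  across $e$ to a $4$-regular subtree $R$. By Lemma~\ref{lem:essential}, the
  disc $g'$ meets $\bd R$. As it misses $\bd T_-$, it meets the boundary of the
  given ternary subtree.

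  Lemma~\ref{lem:heavy} now shows that any $k$ discs sufficiently close to $g$
  have a common point.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:menger} and~\ref{thm:sphere}]
  Fix $n=2$ or $n\geq5$. For $k\geq2$, construct $N$ and $X$ with $m=2k+2$, and
  let $Z=\bd X$. By Proposition~\ref{prop:ascending} and
  Theorem~\ref{thm:convex}, $Z$ is $\LC^1$. Any two points of $Z$ are the ends
  of a geodesic, so their complement is simply connected by
  Theorem~\ref{thm:convex} and Proposition~\ref{prop:geodesic}. In particular
  $Z$ is connected and satisfies~\eqref{eq:star}.

  By Proposition~\ref{prop:pairs}, every finite subset of $Z$ has simply
  connected complement, and there is a least integer $\kappa(Z)$ such that $Z$
  has $\DD_{\kappa(Z)}$. Since $\DD_j$ implies $\DD_{j+1}$,
  Theorem~\ref{thm:discs} gives
  \begin{equation*}
    k<\kappa(Z)<\infty.
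  \end{equation*}
  So infinitely many homeomorphism types occur as $k$ varies.

  Suppose that $n=2$. A triangle of $L'$ without special vertices gives a full
  subcomplex $K_0\subset K$ that is a join of four-point sets, one of each
  colour. The copies of $Q$ indexed by $K_0$ form a locally convex subcomplex
  of $N$. Its universal cover is the right-angled building of thickness four
  with dodecahedral chambers, whose boundary is $\mu^2$ by a theorem of Dymara
  and Osajda~\cite{DO}. Hence $Z$ contains $\mu^2$. Since $N$ is aspherical and
  three-dimensional, $\dim Z\leq2$ by~\cite{BM}. This proves
  Theorem~\ref{thm:menger}.

  Suppose that $n\geq5$. By~\eqref{eq:links}, $N$ is a polyhedral homology
  manifold of dimension at least six in which every point has simply connected
  link. Such a polyhedron is a topological manifold~\cite{Edwards}. By
  Theorem~\ref{thm:convex}, the finite-dimensional compactum $Z$ is $\LC^q$ for
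  all $q$. It is therefore an absolute neighbourhood retract
  (ANR)~\cite[Chapter V]{Hu}, and in particular is locally contractible. Taking
  $C$ to be a point in the same theorem gives $Z\simeq S^n$. As the boundary of
  a Poincar\'e duality group of dimension $n+1$, the space $Z$ is a homology
  $n$-manifold~\cite[Theorem 2.8]{BestvinaLocal}. If $F$ is finite and
  non-empty, duality shows that $Z-F$ has the homology of a wedge of $|F|-1$
  copies of $S^{n-1}$. Being a simply connected ANR, it is homotopy equivalent
  to that wedge.

  Attaching an external collar to $\Xbar$ gives a connected ANR homology
  manifold that contains $X$ and $Z\times(0,1)$ as open
  subsets~\cite[\S\S1--2]{BLW}. Quinn's index is local and multiplicative, so
  $Z$ has index $1$. It is therefore the image of a closed manifold under a
  cell-like map~\cite{Quinn}. Such a map is a homotopy equivalence over every
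  open set~\cite{Daverman}. So the manifold is $S^n$, by the generalised
  Poincar\'e conjecture. The third part of Proposition~\ref{prop:pairs} shows
  that the point preimages satisfy McMillan's cellularity
  criterion~\cite{McMillan}, so they are cellular.

  Finally, a boundary with a manifold point is a sphere~\cite[Theorem 4.4]{KB}.
  Since $S^n$ has $\DD_2$ and $Z$ does not, $Z$ has no manifold point. This
  proves Theorem~\ref{thm:sphere}.
\end{proof}

Our construction of homology spheres needs $n\geq5$. The boundary of a
$\CAT(0)$ four-manifold is always $S^3$~\cite{LNS}, so Theorem~\ref{thm:sphere}
is false for $n=3$. One case remains.

\begin{question}
  Does Theorem~\ref{thm:sphere} hold for $n=4$?
\end{question}

We have shown that $\kappa$ is finite and unbounded on our examples, but we
have not computed it.

\begin{question}
  For which integers $k$ is there a two-dimensional boundary $Z$
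  satisfying~\eqref{eq:star} with $\kappa(Z)=k$? Can infinitely many of these
  boundaries have the same value?
\end{question}

\end{document}
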